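# The Fourier-Stieltjes Algebra of a Groupoid: A Short Proof and a Correction

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $G$ be a second countable locally compact groupoid with a Haar system, and let $\mathcal B(G)$ be the span of its bounded Borel positive definite functions, taken modulo null functions. The main theorem of Ramsay and Walter asserts that $\mathcal B(G)$ is a Banach algebra when the norm of $b$ is the completely bounded norm of multiplication by $b$ on a $C^*$-algebra $M^*(G)$. We show that with this norm the assertion is false, already for tail equivalence on the Cantor set. We give a short proof, valid for every $G$, of the corrected theorem: $\mathcal B(G)$ is a Banach algebra in the coefficient norm, and multiplication represents it faithfully and contractively by completely bounded maps on $M^*(G)$. The original norm can be kept at the price of enlarging the algebra, and we identify the enlargement.

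## Introduction

We begin with the history of two norms, and then state our results and describe the sections.

Eymard [E] made the span of the continuous positive definite functions on a locally compact group into a Banach algebra. The norm of a function $b$ is the infimum of $\|\xi\|\|\eta\|$ over all expressions of $b$ as a matrix entry $(\pi(\cdot)\xi\mid\eta)$. We call this the *coefficient norm*. Walter [W] showed that it equals the completely bounded norm of the operator $T_b$ of multiplication by $b$ on the group $C^*$-algebra.

Both norms have been carried over to groupoids. Renault [Re3] fixed a quasiinvariant measure, proved completeness in the coefficient norm, and described that norm by completely bounded maps. Paterson [P2] proved completeness in the coefficient norm for entries of continuous representations. Both use a $2\times2$ matrix argument, and [P1] surveys their work. Ramsay and Walter [R-W] treated Borel functions and all quasiinvariant measures at once. Their primary result is that $\mathcal B(G)$ is a Banach algebra, and their Theorem 6.1 specifies the norm to be $\|T_b\|_{cb}$, computed on $M^*(G)$. (Our references to [R-W] follow the arXiv version. The theorem is quoted in the same form in [P1, P2].)

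That theorem cannot be proved as it stands, because the specified norm need not be complete. Write $\|b\|$ for the coefficient norm. We prove the following.

(I) For every $G$, the space $\mathcal B(G)$ is a commutative Banach algebra under $\|\cdot\|$. Its elements act by completely bounded maps on $M^*(G)$, and $\|b\|_\infty\le\|T_b\|_{cb}\le\|b\|$.

(II) The bounded Borel functions with $\|T_b\|_{cb}<\infty$ form a Banach algebra under $\|T_b\|_{cb}$. They are exactly the functions that are matrix entries for each quasiinvariant measure separately, with a uniform bound. If $G$ has countably many orbits, this algebra is $\mathcal B(G)$ and the two norms agree.

(III) For tail equivalence on $\{0,1\}^{\mathbb N}$ there are continuous $b_k\in\mathcal B(G)$, for arbitrarily large $k$, with $\|T_{b_k}\|_{cb}\le2$ and $\|b_k\|=\sqrt k$. Hence $\mathcal B(G)$ is not complete under $\|T_b\|_{cb}$.

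Thus (I) has the groupoids, functions, null sets and operators of [R-W], and differs from their Theorem 6.1 only in the norm. By (III), a change is unavoidable.

The main step toward (I) is to write a positive definite function as a matrix entry. We use the Hilbert bundle and the section defined in [R-W, Section 3]. There the section is shown to work by means of approximate units, integrated representations and weak limits, one measure at a time. We replace all of this by the duality of $L^1$ and $L^\infty$ on a single fiber. Completeness then follows from a direct sum, as for groups. The proof needs no auxiliary $2\times2$ groupoid, no decomposition of the Haar system, and no disintegration or dilation theorem.

Section 1 fixes notation. Sections 2 and 3 prove (I), Section 4 proves (II), and Section 5 proves (III) and locates the error in [R-W]. No result of [R-W] is used in the proofs.

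**Acknowledgements:** The tensor product formula (3.1) comes from [R-W, Theorem 4.1]; see also [P2]. Theorem 4.1 below is essentially Renault's theorem [Re3] applied to each measure in turn, and we claim no novelty for it. The graph and the category argument in Section 5 are adapted from the graph $G_0$ of Kechris, Solecki and Todorcevic [K-S-T]. Related differences between Borel and measurable orientations of graphs are studied in [T]. Splitting a matrix into a row part and a column part is a standard device for Littlewood functions [Pi1]. We have not found (III) in the literature.

## 1. Background on Groupoids and Representations

Throughout, $G$ is a second countable locally compact Hausdorff groupoid with unit space $X$, range and source maps $r$ and $s$, and left Haar system $\lambda$. The measure $\lambda^x$ lives on $xG=r^{-1}(x)$. The standard facts recalled here can be found in [Re1]. Inner products are linear in the first variable.

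### Measures

For a probability measure $\mu$ on $X$, put $\lambda^\mu=\int\lambda^x\,d\mu(x)$. Let $\mathcal Q$ be the set of *quasiinvariant* $\mu$, those for which $\lambda^\mu$ is equivalent to its image $(\lambda^\mu)^{-1}$ under inversion. Allowing $\sigma$-finite measures would change neither the null sets nor the norms below.

A Borel subset of $G$ is *null* if it is $\lambda^\mu$-null for every $\mu\in\mathcal Q$, and an unqualified "a.e." refers to these sets. We put $\|b\|_\infty=\sup_{\mu\in\mathcal Q}\|b\|_{L^\infty(\lambda^\mu)}$.

For $\mu\in\mathcal Q$ let $\Delta_\mu=d\lambda^\mu/d(\lambda^\mu)^{-1}$ and $\nu_\mu=\Delta_\mu^{-1/2}\lambda^\mu$. This is the geometric mean of $\lambda^\mu$ and $(\lambda^\mu)^{-1}$. Hence it is equivalent to $\lambda^\mu$ and finite on compact sets, and
$$\nu_\mu=(u\circ r)(u\circ s)\,\nu_m\qquad\text{if }\mu,m\in\mathcal Q,\ \mu=u^2m,\ u\ge0.\tag{1.1}$$

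### Representations

A Borel Hilbert bundle $\mathcal H$ over $X$ is determined by a *fundamental sequence* of sections, which is total in each fiber and has Borel inner products. A section is Borel if its inner products with these sections are Borel. We write $\|\xi\|_\infty=\sup_x\|\xi(x)\|$.

A *representation* $\pi$ on $\mathcal H$ is a multiplicative family of unitaries $\pi(\gamma):\mathcal H(s(\gamma))\to\mathcal H(r(\gamma))$ such that
$$[\pi,\xi,\eta](\gamma)=(\pi(\gamma)\xi(s(\gamma))\mid\eta(r(\gamma)))$$
is Borel for all Borel sections $\xi,\eta$. It suffices to check this on a fundamental sequence. When $\xi$ and $\eta$ are bounded, we call $[\pi,\xi,\eta]$ a *matrix entry*. Tensor products and countable direct sums are formed fiberwise. The trivial one-dimensional representation is denoted by $\tau$.

Let $\mathcal M_c(G)$ be the convolution $*$-algebra of compactly supported bounded Borel functions. A representation $\pi$ and a measure $\mu\in\mathcal Q$ give a $*$-representation of $\mathcal M_c(G)$ on $L^2(\mu;\mathcal H)$ by
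$$(\pi^\mu(f)\xi\mid\eta)=\int f\,[\pi,\xi,\eta]\,d\nu_\mu .$$
The universal representation $\omega$ has $\|\omega(F)\|=\sup_{\pi,\mu}\|\pi^\mu(F)\|$ for each matrix $F$ over $\mathcal M_c(G)$. The closures of $\omega(\mathcal M_c(G))$ and $\omega(C_c(G))$ are $M^*(G)$ and $C^*(G)$.

For a bounded Borel function $b$, let $\|T_b\|_{cb}$ be the least $c\in[0,\infty]$ such that $\|\omega(bF)\|\le c\|\omega(F)\|$ for all such matrices. When it is finite, $T_b\omega(f)=\omega(bf)$ defines a completely bounded map on $M^*(G)$ with this norm. The map depends only on the a.e. class of $b$.

## 2. Positive Definite Functions as Matrix Entries

**Definition 2.1.** A bounded Borel function $p$ on $G$ is *positive definite* if, for each $x\in X$, the form
$$(f\mid g)_x=\iint f(\gamma_1)\bar g(\gamma_2)\,p(\gamma_2^{-1}\gamma_1)\,d\lambda^x(\gamma_1)\,d\lambda^x(\gamma_2)$$
satisfies $(f\mid f)_x\ge0$ for all $f\in C_c(G)$. The span of these functions, modulo equality a.e., is $\mathcal B(G)$.

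**Theorem 2.2.** If $p$ is positive definite, there are a representation $\pi$ and a Borel section $\xi$ such that $\|\xi\|_\infty^2\le\sup|p|$ and $p=[\pi,\xi,\xi]$ a.e.

**Proof.** Put $c=(\sup|p|)^{1/2}$. Fix a countable set $\mathcal S\subseteq C_c(G)$ that is dense in every $L^1(\lambda^x)$; second countability provides one.

**Step 1. The representation.** Since $|(f\mid g)_x|\le c^2\|f\|_1\|g\|_1$, the form is a semi-inner product on $L^1(\lambda^x)$. Let $\mathcal H(x)$ be the resulting Hilbert space. The canonical map $\sigma_x:L^1(\lambda^x)\to\mathcal H(x)$ has dense range and norm at most $c$.

Put $(\gamma f)(\gamma_1)=f(\gamma^{-1}\gamma_1)$. By left invariance, $f\mapsto\gamma f$ maps $L^1(\lambda^{s(\gamma)})$ onto $L^1(\lambda^{r(\gamma)})$ and preserves the forms. It therefore induces unitaries $\pi(\gamma)$, which are multiplicative in $\gamma$. For $f,g\in\mathcal S$, the functions $(f\mid g)_x$ of $x$ and $(\gamma f\mid g)_{r(\gamma)}$ of $\gamma$ are Borel, being integrals of Borel functions against Borel families of measures. So the sections $x\mapsto\sigma_xf$, for $f\in\mathcal S$, make $\mathcal H$ a Borel bundle and $\pi$ a representation.

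**Step 2. The section.** Consider the Borel set
$$D=\{y\in X:\ |\lambda^y(fp)|\le c\|\sigma_yf\|\text{ for all }f\in\mathcal S\}.$$
For $y\in D$ the inequality extends to all $f\in L^1(\lambda^y)$. Hence there is a unique vector $\xi(y)$, of norm at most $c$, with
$$(\sigma_yf\mid\xi(y))=\lambda^y(fp)\qquad(f\in L^1(\lambda^y)).\tag{2.1}$$
Set $\xi=0$ off $D$. By (2.1), $\xi$ is Borel.

**Step 3. The set $D$ is large.** Fix $x\in X$. For $f\in L^1(\lambda^x)$ and $\gamma\in xG$, put
$$Kf(\gamma)=\int f(\gamma_1)p(\gamma^{-1}\gamma_1)\,d\lambda^x(\gamma_1)=\lambda^{s(\gamma)}\big((\gamma^{-1}f)\,p\big).$$
For every $g\in L^1(\lambda^x)$ we have
$$\int\bar g\,Kf\,d\lambda^x=(\sigma_xf\mid\sigma_xg),\tag{2.2}$$
and the right side has modulus at most $c\|\sigma_xf\|\|g\|_1$. Therefore
$$|Kf(\gamma)|\le c\|\sigma_xf\|\qquad\text{for }\lambda^x\text{-almost every }\gamma .$$
Discard one exceptional set for each $f\in\mathcal S$. For each remaining $\gamma$ the inequality holds for all $f\in L^1(\lambda^x)$, because both sides are continuous in $f$. Now $\gamma^{-1}f$ runs through $L^1(\lambda^{s(\gamma)})$, and $\|\sigma_{s(\gamma)}(\gamma^{-1}f)\|=\|\sigma_xf\|$. So the inequality says that $s(\gamma)\in D$.

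Thus $s^{-1}(X\setminus D)$ is $\lambda^x$-null for every $x$, and in particular it is null. By quasiinvariance its inverse, $r^{-1}(X\setminus D)$, is null too.

**Step 4. The matrix entry.** If $\gamma\in xG$ and $s(\gamma)\in D$, then (2.1) gives $Kf(\gamma)=(\sigma_xf\mid\pi(\gamma)\xi(s(\gamma)))$. Substitute this in (2.2) and conjugate. We obtain
$$(\sigma_xg\mid v)=\int g(\gamma)\,(\pi(\gamma)\xi(s(\gamma))\mid v)\,d\lambda^x(\gamma)$$
for $v=\sigma_xf$, and then by continuity for all $v\in\mathcal H(x)$. For $x\in D$, take $v=\xi(x)$. By (2.1),
$$\lambda^x(gp)=\lambda^x(g\,[\pi,\xi,\xi])\qquad(g\in L^1(\lambda^x)).$$
So $p=[\pi,\xi,\xi]$ $\lambda^x$-a.e. for every $x\in D$. Since $r^{-1}(X\setminus D)$ is null, the theorem follows. ∎

**Corollary 2.3.** $\mathcal B(G)$ is the set of classes of matrix entries.

**Proof.** Direct sums show that the matrix entries form a vector space, and by Theorem 2.2 their classes include $\mathcal B(G)$. Conversely, $[\pi,\xi,\xi]$ is positive definite, because its form satisfies
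$$(f\mid f)_x=\Big\|\int f(\gamma)\pi(\gamma)\xi(s(\gamma))\,d\lambda^x(\gamma)\Big\|^2 .$$
Finally, $[\pi,\xi,\eta]=\frac14\sum_{j=0}^3i^j[\pi,\xi+i^j\eta,\xi+i^j\eta]$. ∎

## 3. $\mathcal B(G)$ Is a Banach Algebra

For $b\in\mathcal B(G)$, define
$$\|b\|=\inf\{\|\xi\|_\infty\|\eta\|_\infty:\ b=[\pi,\xi,\eta]\text{ a.e.}\}.$$

**Theorem 3.1.** With pointwise operations and this norm, $\mathcal B(G)$ is a commutative unital Banach algebra.

**Proof.** By Corollary 2.3, $\|b\|$ is finite. It is homogeneous, and it dominates $\|b\|_\infty$, so it vanishes only at $0$. We have $1=[\tau,1,1]$ and
$$[\pi,\xi,\eta]\,[\pi',\xi',\eta']=[\pi\otimes\pi',\xi\otimes\xi',\eta\otimes\eta'].$$
Hence $\mathcal B(G)$ is a unital algebra and $\|bb'\|\le\|b\|\|b'\|$.

Suppose that $\sum_{n\ge1}\|b_n\|<\infty$. The series $\sum b_n$ converges absolutely off a null set; call its sum $b$. Given $\epsilon>0$, write $b_n=[\pi_n,\xi_n,\eta_n]$ a.e., with the sections scaled so that $\|\xi_n\|_\infty^2$ and $\|\eta_n\|_\infty^2$ are both at most $\|b_n\|+2^{-n}\epsilon$. Then
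$$b=\Big[\bigoplus\pi_n,\ \bigoplus\xi_n,\ \bigoplus\eta_n\Big]\quad\text{a.e.},$$
and each of these two sections has squared sup norm at most $\sum\|b_n\|+\epsilon$. Hence $b\in\mathcal B(G)$ and $\|b\|\le\sum\|b_n\|$.

For two terms this is the triangle inequality. Applied to tails, it shows that every absolutely convergent series converges in norm, which is completeness. ∎

**Theorem 3.2.** Every bounded Borel function $b$ satisfies $\|b\|_\infty\le\|T_b\|_{cb}$. If $b\in\mathcal B(G)$, then $\|T_b\|_{cb}\le\|b\|$. Thus $b\mapsto T_b$ is an injective contractive homomorphism of $\mathcal B(G)$ into the completely bounded maps on $M^*(G)$.

**Proof.** Let $b=[\pi,\xi,\eta]$ a.e., let $\rho$ be a representation on $\mathcal K$, and let $\mu\in\mathcal Q$. The operator $V_\xi\zeta=\xi\otimes\zeta$ from $L^2(\mu;\mathcal K)$ to $L^2(\mu;\mathcal H\otimes\mathcal K)$ has norm at most $\|\xi\|_\infty$. The definition of the integrated representations gives
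$$\rho^\mu(bf)=V_\eta^*\,(\pi\otimes\rho)^\mu(f)\,V_\xi\qquad(f\in\mathcal M_c(G)).\tag{3.1}$$
Applying this to the entries of a matrix $F$ yields $\|\rho^\mu(bF)\|\le\|\xi\|_\infty\|\eta\|_\infty\|\omega(F)\|$. So $\|T_b\|_{cb}\le\|b\|$.

Now let $b$ be any bounded Borel function, and let $0<t<\|b\|_\infty$. There are $\mu\in\mathcal Q$, a scalar $\theta$ of modulus one, and a compact set $C$ with $\lambda^\mu(C)>0$, such that $\operatorname{Re}(\theta b)\ge t$ on $C$. Put $f=\chi_C$. Then $\omega(f)\ne0$, since $(\tau^\mu(f)1\mid1)=\nu_\mu(C)>0$.

Take any $\rho$, any $m\in\mathcal Q$, and unit vectors $\zeta,\zeta'\in L^2(m;\mathcal K)$. Their pointwise norms $g,h$ are unit vectors in $L^2(m)$, and
$$t\,|(\rho^m(f)\zeta\mid\zeta')|\le t\int_C(g\circ s)(h\circ r)\,d\nu_m\le\operatorname{Re}\,\theta\,(\tau^m(bf)g\mid h)\le\|\omega(bf)\| .$$
Hence $t\|\omega(f)\|\le\|\omega(bf)\|$, and so $t\le\|T_b\|_{cb}$. ∎

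This completes the proof of (I).

## 4. Completely Bounded Multipliers

We now determine what remains true with the norm of [R-W]. For a bounded Borel function $b$ and $\mu\in\mathcal Q$, put
$$\|b\|_\mu=\inf\{\|\xi\|_\infty\|\eta\|_\infty:\ b=[\pi,\xi,\eta]\ \ \lambda^\mu\text{-a.e.}\},$$
with $\inf\emptyset=\infty$. In this section only, we use two standard theorems.

(a) (Wittstock, Haagerup, Paulsen; see [Pi2, Chapter 3].) A completely bounded map $\Phi$ from a $C^*$-algebra to the operators on a Hilbert space has the form $\Phi(a)=W^*L(a)V$, where $L$ is a $*$-representation and $\|V\|\|W\|\le\|\Phi\|_{cb}$.

(b) (Renault [Re2].) Every nondegenerate representation of $C^*(G)$ on a separable Hilbert space is unitarily equivalent to $\pi^{\mu'}$ for some representation $\pi$ of $G$ and some $\mu'\in\mathcal Q$.

**Theorem 4.1.** For every bounded Borel function $b$, we have $\|T_b\|_{cb}=\sup_{\mu\in\mathcal Q}\|b\|_\mu$.

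**Proof.** Formula (3.1) needs $b=[\pi,\xi,\eta]$ only $\lambda^\mu$-a.e. This gives the inequality $\le$.

Conversely, suppose that $\|T_b\|_{cb}<\infty$ and fix $\mu\in\mathcal Q$. Apply (a) to the map $\Phi(\omega(f))=\tau^\mu(bf)$ on $A=C^*(G)$. This gives $L,V,W$ with $\|V\|\|W\|\le\|T_b\|_{cb}$. Compress to the closed span of $L(A)VL^2(\mu)$, and then to that of $L(A)WL^2(\mu)$. After this both sets are total, so the space is separable and $L$ is nondegenerate. By (b) we may take $L=\pi^{\mu'}$.

Let $h\in C_c(X)$ act by multiplication on both Hilbert spaces. For $f\in C_c(G)$,
$$W^*L(f)hV=\tau^\mu\big(bf\,(h\circ s)\big)=\tau^\mu(bf)h=W^*L(f)Vh .$$
Totality gives $hV=Vh$, and the same argument with $r$ gives $hW=Wh$. Let $\xi_1$ and $\eta_1$ be Borel sections representing $V1$ and $W1$. Then
$$\int|h|^2\|\xi_1(x)\|^2\,d\mu'=\|Vh\|^2\le\|V\|^2\int|h|^2\,d\mu\qquad(h\in C_c(X)).$$

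Put $m=(\mu+\mu')/2\in\mathcal Q$, and write $\mu=u^2m$ and $\mu'=v^2m$ with $u,v\ge0$. The last inequality says that $v(x)\|\xi_1(x)\|\le\|V\|u(x)$ $m$-a.e. Hence $v\xi_1=u\xi$ $m$-a.e. for a Borel section $\xi$ with $\|\xi\|_\infty\le\|V\|$. Likewise $v\eta_1=u\eta$ with $\|\eta\|_\infty\le\|W\|$. For $f\in C_c(G)$, (1.1) now gives
$$\int fb\,d\nu_\mu=(L(f)\xi_1\mid\eta_1)=\int f\,[\pi,v\xi_1,v\eta_1]\,d\nu_m=\int f\,[\pi,\xi,\eta]\,d\nu_\mu .$$
So $b=[\pi,\xi,\eta]$ $\lambda^\mu$-a.e., and $\|b\|_\mu\le\|T_b\|_{cb}$. ∎

**Theorem 4.2.** The classes of bounded Borel functions with $\|T_b\|_{cb}<\infty$ form a Banach algebra $\widetilde{\mathcal B}(G)\supseteq\mathcal B(G)$ under that norm. If $G$ has countably many orbits, then $\widetilde{\mathcal B}(G)=\mathcal B(G)$ and $\|T_b\|_{cb}=\|b\|$.

**Proof.** Theorem 3.2 and the identity $T_{bb'}=T_bT_{b'}$ show that $\widetilde{\mathcal B}(G)$ is a normed algebra containing $\mathcal B(G)$. If $\sum\|T_{b_n}\|_{cb}<\infty$, then $\sum b_n$ converges uniformly off a null set to a bounded Borel function $b$. By dominated convergence, $\pi^\mu(bF)=\sum\pi^\mu(b_nF)$ weakly, so $\|T_b\|_{cb}\le\sum\|T_{b_n}\|_{cb}$. Applying this to tails proves completeness.

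Each orbit carries exactly one quasiinvariant measure class [Re1, Section I.3]. If there are countably many orbits, a weighted sum of probability measures in these classes is a $\mu\in\mathcal Q$ with $m\ll\mu$ for all $m\in\mathcal Q$. Then "a.e." means "$\lambda^\mu$-a.e.", and $\sup_m\|b\|_m=\|b\|_\mu$ is the coefficient norm. Apply Theorem 4.1. ∎

## 5. A Counter-example

The sections furnished by Theorem 4.1 depend on $\mu$. We show that they cannot in general be replaced by a single Borel pair, even at the cost of a constant factor.

Let $X=\{0,1\}^{\mathbb N}$, and let $G$ consist of the pairs $(x,y)$ that differ in finitely many coordinates, with $r(x,y)=x$ and $s(x,y)=y$. We give $G$ the topology of the transformation groupoid of $\bigoplus_{\mathbb N}\mathbb Z/2$ acting on $X$, and take counting measures as the Haar system. A probability measure on an orbit $[x]$ that charges each of its points is quasiinvariant. So in this section "a.e." means "everywhere".

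Fix $k=2^j-1$ with $j\ge1$. Grouping coordinates in blocks of length $j$, we write $X=A^{\mathbb N}$ with $A=\{0,1,\dots,k\}$. Let $G_n$ be the set of pairs that agree after the first $n$ letters. These compact open subgroupoids increase to $G$.

Put $A_+=\{1,\dots,k\}$. List the finite words in $A_+$ in order of length, starting with the empty word as number $0$, and extend the $n$th word to a word $w_n\in A_+^n$. Every finite word in $A_+$ is then an initial segment of infinitely many $w_n$. Define
$$E=\{(w_n\,i\,z,\ w_n\,0\,z):\ n\ge0,\ i\in A_+,\ z\in X\},\qquad b_k=\chi_E .$$
The pairs with a given $n$ form a compact open subset of $G_{n+1}\setminus G_n$, so $b_k$ is continuous. The first $0$ in $y=w_n0z$ determines $n$ and $z$. Therefore
$$b_k(x,\,w_n0z)=1\iff x\in\{w_n1z,\dots,w_nkz\}.\tag{5.1}$$

**Lemma 5.1.** We have $b_k\in\mathcal B(G)$, $\|b_k\|\le\sqrt k$, and $\|T_{b_k}\|_{cb}\le2$.

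**Proof.** Use the regular representation, in which $\mathcal H(x)=\ell^2([x])$ and each $\pi(x,y)$ is the identity. Let $N\subseteq G$ be a Borel set in which each $y$ is the second coordinate of at most $l$ pairs. Then $\chi_N=[\pi,\xi,\eta]$ for
$$\xi(y)=\sum_{(x,y)\in N}\delta_x,\qquad\eta(x)=\delta_x,$$
so $\|\chi_N\|\le\sqrt l$. The same holds with the coordinates interchanged. By (5.1), $\|b_k\|\le\sqrt k$.

Let $\Gamma_n$ be the graph on $A^n$ whose edges are $\{w_miu,\,w_m0u\}$, for $m<n$, $i\in A_+$ and $u\in A^{n-m-1}$. The graph $\Gamma_{n+1}$ consists of $k+1$ copies of $\Gamma_n$, indexed by the last letter, joined by a star that meets each copy in one vertex. By induction, $\Gamma_n$ is a tree. Choose a root.

Each pair in $E\cap G_n$ is $(\alpha z,\beta z)$ for an edge $\{\alpha,\beta\}$ of $\Gamma_n$. Split $E\cap G_n$ according to whether $\alpha$ is the parent of $\beta$ or $\beta$ is the parent of $\alpha$. In the first part the second coordinate determines the pair, and in the second part the first coordinate does. Hence $\|b_k\chi_{G_n}\|\le2$.

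Every matrix $F$ over $\mathcal M_c(G)$ is supported in some $G_n$. By Theorem 3.2,
$$\|\omega(b_kF)\|=\|\omega(b_k\chi_{G_n}F)\|\le2\|\omega(F)\|.\qquad∎$$

**Lemma 5.2.** $\|b_k\|\ge\sqrt k$.

**Proof.** Suppose that $b_k=[\pi,\xi,\eta]$, scaled so that $\|\eta\|_\infty=1$. Use $\pi$ to identify the fibers over each orbit. Then $b_k(x,y)=(\xi(y)\mid\eta(x))$, and $(\eta(x)\mid\eta(x'))$ is a Borel function on $G$. We will find $k$ almost orthogonal vectors of norm at most $1$, each having inner product $1$ with a single $\xi(y)$.

Define
$$L_n(x)=\operatorname{span}\{\eta(x'):(x,x')\in G_n,\ x'\ne x\},\qquad L(x)=\bigcup_nL_n(x).$$
Let $d_n(x)$ and $d(x)$ be the distances from $\eta(x)$ to $L_n(x)$ and $L(x)$. Then $d_n(x)$ decreases to $d(x)$. Using coefficients in $\mathbb Q[i]$ expresses $d_n$ as a countable infimum of Borel functions, so $d_n$ and $d$ are Borel.

Fix $\epsilon>0$. The compact space $Y=A_+^{\mathbb N}$ is the increasing union of the Borel sets
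$$Y_m=\{x\in Y:\ d_m(x)^2\le d(x)^2+\epsilon^2\}.$$
By Baire's theorem some $Y_m$ is nonmeager in $Y$. Being Borel, it is comeager in some cylinder $wY$. Choose $n\ge m$ such that $w_n$ begins with $w$. For each $i\in A_+$, the set $\{z\in Y:w_niz\in Y_m\}$ is comeager in $Y$, so some $z$ lies in all $k$ of these sets. Put
$$x_i=w_niz\in Y_n,\qquad y=w_n0z .$$
The points $x_i$ differ in letter $n+1$, so they lie in distinct $G_n$-classes.

Let $v_i$ be $\eta(x_i)$ minus its orthogonal projection on $L_n(x_i)$. Then $\|v_i\|=d_n(x_i)\le1$. By (5.1), $\xi(y)$ is orthogonal to $L_n(x_i)$, and so
$$(\xi(y)\mid v_i)=1 .$$
Since $v_i-\eta(x_i)\in L(x_i)$, the distance from $v_i$ to $L(x_i)$ is $d(x_i)$. The projection of $v_i$ on the closure of $L(x_i)$ thus has squared norm $d_n(x_i)^2-d(x_i)^2\le\epsilon^2$.

If $l\ne i$, then $v_l$ is a combination of vectors $\eta(x')$ with $x'$ in the $G_n$-class of $x_l$. That class lies in the orbit of $x_i$ and does not contain $x_i$, so $v_l\in L(x_i)$. Hence $|(v_i\mid v_l)|\le\epsilon$. It follows that
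$$k=\Big(\xi(y)\Bigm|\sum_iv_i\Big)\le\|\xi\|_\infty\sqrt{k+k^2\epsilon}.$$
Letting $\epsilon\to0$ gives $\|\xi\|_\infty\ge\sqrt k$. ∎

**Theorem 5.3.** For this groupoid, neither $\mathcal B(G)$ nor its subalgebra $B(G)$ of continuous elements is complete in the norm $\|T_b\|_{cb}$. Moreover, $\widetilde{\mathcal B}(G)$ contains a continuous function that is not in $\mathcal B(G)$.

**Proof.** By Theorem 3.1, $\mathcal B(G)$ is complete under $\|\cdot\|$. So is $B(G)$, because this norm dominates the sup norm. If either were also complete under the smaller norm $\|T_b\|_{cb}$, the open mapping theorem would give a constant $C$ with $\|b\|\le C\|T_b\|_{cb}$ on that algebra. Lemmas 5.1 and 5.2 would then give $\sqrt k\le2C$ for every $k=2^j-1$, which is impossible.

Take a sequence in $B(G)$ that is Cauchy for $\|T_b\|_{cb}$ and has no limit in $B(G)$. By Theorem 4.2 it has a limit in $\widetilde{\mathcal B}(G)$. The convergence is uniform by Theorem 3.2, so the limit is continuous and therefore lies outside $\mathcal B(G)$. ∎

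**Remarks.** a) Theorem 5.3 contradicts Theorem 6.1 of [R-W], and also their Theorem 6.2 on $B(G)$. Both of their completeness arguments start from a sequence with $\sum\|T_{b_n}\|_{cb}<\infty$. They then invoke their Theorem 5.3 to make each $b_n$ a corner of a positive definite function on $G\times\{1,2\}^2$, with summable sup norms. That theorem bounds the new function by the sup norms of the sections, that is, by $\|b_n\|$. The argument therefore needs an estimate $\|b\|\le C\|T_b\|_{cb}$, which Lemmas 5.1 and 5.2 rule out.

b) No other $C^*$-completion of $\mathcal M_c(G)$ would repair the statement. In our example, $\mathcal M_c(G)$ is the increasing union of the algebras of bounded Borel functions on the $G_n$. Each of these is a matrix algebra over a commutative $C^*$-algebra, so $\mathcal M_c(G)$ has only one $C^*$-norm.

c) The incompleteness shown in [R-W, Section 7] and noted in [P2] concerns the span of the *continuous* positive definite functions, and the limit constructed there does belong to $\mathcal B(G)$. The limit in Theorem 5.3 is not a combination even of Borel positive definite functions.
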